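\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1(\mathbb{F}_q)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{Solving $x^4+y^4=qz^p$ by hand for $q=73$, $89$ and $113$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieulefait proved that $x^4+y^4=qz^p$ has no primitive solutions when
$q=73,89,113$ and $p>13$ is prime. We give a proof that needs no computer, no
tables of newforms and no theorem on rational points of modular curves. After
level lowering, it comes down to a few small systems of linear equations with
integer coefficients. It also covers $p=11$ and $p=13$.\\
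Math. Subject Classification: 11D41, 11F11
\end{abstract}

\section{Introduction}

An integer solution of
\begin{equation}\label{main}
x^4+y^4=qz^p
\end{equation}
is primitive if $\gcd(x,y,z)=1$. Dieulefait [D] showed that there is none for
$q=73,89,113$ and $p>13$ prime, and we know of no later proof. He attaches to a
solution the $\Q$-curve of Darmon and Ellenberg, and lowers its level to $32q$.
The irreducibility required for this step comes from Ellenberg's extension of
Mazur's isogeny theorem [E]. He then tests four Hecke eigenvalues of every
newform of level $32q$, using computer tables for spaces of dimensions $72$,
$88$ and $112$. One form survives, with $q=73$ and $p=17$. It is discarded by
means of a congruence that has to be checked up to Sturm's bound.

We keep the curve, its modularity and level lowering, and obtain the rest from
the factor $2^5$ in the level. Since the exponent $5$ is odd, irreducibility can
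be seen locally at $2$, in a few lines. The same factor allows us to replace the
newform by a function on $\PP$, on which $T_5$ is a signed sum of six M\"obius
transformations. The eigenvalue must be $0$ or $\pm2$, and the resulting
equations split into sparse systems with at most ten unknowns. They are all
given below. The prime $17$ needs no separate treatment. The one tool we add is
the Jacquet--Langlands correspondence.

The use of the inner twist to restrict eigenvalues, and of ramification at $q$
to exclude the form of level $32$, are taken from [D]. Proving irreducibility
locally is a familiar device (see [CK, \S7]). Our operators are signed versions
of those of Lubotzky, Phillips and Sarnak [LPS], and quaternionic forms are
computed on a projective line by Demb\'el\'e [De].

\section{From a solution to a function on the projective line}

Let $q\equiv1\pmod 8$ and $p\ge11$ be primes, and let $(A,B,C)$ be a primitive
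solution of \eqref{main}. Then $A$ and $B$ are coprime and not both odd; let $A$
be the even one. Every prime factor of $qC$ is $1$ modulo $8$. Write $\chi$ for
the quadratic character of $\Q(i)$, and fix a prime $P\mid p$ of $\overline\Q$.

\paragraph{The curve.}
As in [E] and [D], consider
\[
E:\quad y^2=x^3+2(1+i)Ax^2+\beta x,\qquad \beta=iA^2-B^2 .
\]
Here $\beta$ and $\bar\beta$ are coprime, $\beta\bar\beta=qC^p$,
$\Delta=-64\beta^2\bar\beta$ and $c_4=16(\beta-4\bar\beta)$. So the odd bad
primes of $E$ are those above the primes $r\mid qC$. At these the reduction is
multiplicative, and $\Delta$ has valuation $v_r(qC^p)$ or $2v_r(qC^p)$. At $1+i$,
the substitution $(x,y)\mapsto(x+i,\,y+x+1-i+A)$ gives Weierstrass coefficients
of valuations $2,1,3,3$ and at least $6$. By Tate's algorithm the type is
$I_2^*$, and the conductor exponent is $12-6=6$.

The quotient of $E$ by $(0,0)$ is isomorphic over $\Q(i)$ to the conjugate
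curve. This isogeny multiplies the invariant differential by $\pm(1-i)$, so its
composite with its conjugate is multiplication by $2$. Hence $\Z[\sqrt2]$ acts
on the Weil restriction of $E$. A $\Q$-curve over $\Q(i)$ with good reduction at
$3$ is modular [ES]. Thus the Weil restriction corresponds to a newform $f$ of
weight $2$ and trivial character, with eigenvalues $a_\ell\in\Z[\sqrt2]$ and
Galois conjugate $f^\sigma=f\otimes\chi$. Over $\Q(i)$, the $P$-adic
representation $\rho$ of $f$ is that of $E$. The square of the level of $f$ is
$4^2$ times the norm of the conductor of $E$ ([C], [Mi]), so the $2$-part of the
level is $2^5$.

We shall use three restrictions on the eigenvalues:
\begin{equation}\label{traces}
a_5\in\{0,\pm2\},\qquad a_3^2\in\{0,2,8\},\qquad a_7^2\in\{0,2,8,18\}.
\end{equation}
Indeed, the reduction of $E$ modulo $2-i$ is a quadratic twist of $y^2=x^3-x$ or
of $y^2=x^3+x^2+ex$ with $e=1,2,3$, and these curves have $8,8,6,4$ points over
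$\F_5$. For $\ell=3,7$ we have $a_\ell\in\sqrt2\,\Z$, because
$f^\sigma=f\otimes\chi$, and $a_\ell^2\le4\ell$.

\paragraph{Irreducibility and level lowering.}
Let $I\supset I'$ be the inertia and wild inertia groups at $2$. We claim that
the residual representation $\bar\rho$ over $\overline\F_p$ is irreducible even
on $I'$. The group $\rho(I')$ is a nontrivial finite subgroup of
$\mathrm{SL}_2$, so it fixes no nonzero vector. The Swan conductor of $\rho$ at
$2$ is therefore $5-2=3$, and so is that of $\bar\rho$. Suppose that $I'$ acts
on $\bar\rho$ by a sum of two characters. Since $I/I'$ is procyclic of odd
order, $I$ also has a stable line. Its two characters are inverse to each other,
so the Swan conductor is even by the Hasse--Arf theorem. This proves the claim.

By Tate's uniformization and the valuations of $\Delta$, the representation
$\bar\rho$ is finite at every odd prime except $q$, and is not finite at $q$.
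(Away from $p$, finite means unramified.) We use Ribet's theorem in the
following form [DDT, Theorem 3.15]. For $p\ge5$, an irreducible modular
$\bar\rho$ with cyclotomic determinant, semistable at $p$ and of Serre conductor
$N$, comes from a newform of weight $2$ and trivial character, whose level is
$N$ if $\bar\rho$ is finite at $p$ and $Np$ otherwise. Whether or not $p=q$, we
obtain a newform $g$ of level $32q$. Its eigenvalues $b_\ell$ satisfy
\eqref{traces} modulo $P$.

\paragraph{The component at $2$.}
Let $H$ be Hamilton's quaternion algebra over $\Q$, and $\OO$ the Hurwitz order.
The group $U=1+2\OO_2$ has the character
\[
\psi(a+b\qi+c\qj+d\qk)=(-1)^{(c-d)/2}.
\]
Recall that $\OO$ has class number one and that
$\OO^\times/\{\pm1\}\cong\OO_2^\times/U$ (see [V, Chapter 11]). The group
$H_2^\times/\Q_2^\times U$ is generated by $\OO^\times$ and $1+\qi$, which act on
$\qi,\qj,\qk$ through the $24$ rotations of a cube.

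A newform $h$ of weight $2$, trivial character and level $32M$, with $M$ odd, is
supercuspidal at $2$. By [JL], its eigenvalues are those of a unique irreducible
space of locally constant functions on $H^\times\backslash\widehat H^\times$. Let
$\tau_h$ be the component at $2$ of this space. Having conductor $2^5$, it
contains a character of $U$ that is trivial on $\pm(1+4\OO_2)$ but not on
$1+2(1+\qi)\OO_2$, and it is induced from an extension of this character to its
stabilizer [M, \S2.2]. There are six such characters, namely
$(-1)^{(b\pm c)/2}$, $(-1)^{(b\pm d)/2}$ and $(-1)^{(c\pm d)/2}$. The rotations
permute them transitively, and those fixing $\psi$ form the four-group
$V=\{1,\qi,\qj+\qk,\qj-\qk\}\subset H^\times/\Q^\times$. So $\tau_h$ is induced
from $\psi\eta$ for a unique character $\eta:V\to\{\pm1\}$.

Twisting by $\chi$ leaves $\eta$ alone and turns $\psi$ into $(-1)^{(c+d)/2}$.
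Conjugating by $1+\qi$ turns this back into $\psi$, and interchanges $\qj+\qk$
and $\qj-\qk$ in $V$. Therefore
\begin{equation}\label{twist}
\tau_h\otimes\chi\cong\tau_h\quad\Longleftrightarrow\quad\eta(\qi)=1 .
\end{equation}
These conditions hold for $f$. Indeed, Galois conjugation acts on our functions
through their values, and $\tau_f$ is defined over $\Q$, so
$\tau_f\otimes\chi\cong\tau_{f^\sigma}\cong\tau_f$. Now the $P$-adic
representations of $f$ and $g$ have the same irreducible reduction on the
pro-$2$ group $I'$, so they are isomorphic and irreducible on $I'$. By Schur's
lemma they differ by a twist on the decomposition group. By local-global
compatibility [C], $\tau_g$ is a twist of $\tau_f$. Hence the conditions
\eqref{twist} hold for $g$ too.

\paragraph{The function.}
Choose $\iota\in\F_q$ with $\iota^2=-1$. We let quaternions act on $\PP$, and
define operators $T_\ell$ for primes $\ell\nmid2q$, by
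\begin{equation}\label{hecke}
(a+b\qi+c\qj+d\qk)\,t=\frac{(a+b\iota)t+c+d\iota}{(-c+d\iota)t+a-b\iota},
\qquad
T_\ell\phi(t)=\sum_{\alpha\in\Sigma_\ell}\psi(\alpha)\,\phi(\alpha t).
\end{equation}
Here $\Sigma_\ell$ is the set of elements of norm $\ell$ in $1+2\OO$, up to sign.
It contains one generator of each right ideal of norm $\ell$. For instance,
\[
\Sigma_3=\{\qi\pm\qj\pm\qk\},\qquad
\Sigma_5=\{1\pm2\qi,\ 1\pm2\qj,\ 1\pm2\qk\},\qquad
\Sigma_7=\{2\pm\qi\pm\qj\pm\qk\}.
\]

In the space of $g$, take $F\ne0$ which transforms by $\psi\eta$ at $2$, is
fixed by $\OO_\ell^\times$ for $\ell\nmid2q$, and is fixed by the stabilizer of
$\infty$ in $\OO_q^\times$. Since
$\widehat H^\times=H^\times(U\times\prod_{\ell\ne2}\OO_\ell^\times)$, it is
determined by the function $\phi_0(t)=F(k)$, where $k\in\OO_q^\times$ and
$t=k\infty$. If $\alpha_\ell$ denotes $\alpha\in\Sigma_\ell$ placed at $\ell$,
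left invariance gives $F(k\alpha_\ell)=\psi(\bar\alpha)\phi_0(\bar\alpha t)$.
Summing over $\alpha$, we find $T_\ell\phi_0=b_\ell\phi_0$. In the same way
$\phi_0(\gamma t)=\eta(\gamma)\phi_0(t)$ for $\gamma\in V$. As $\eta(\qi)=1$, this
says that $\phi_0(-t)=\phi_0(t)$ and $\phi_0(\iota/t)=w\phi_0(t)$ for a sign $w$.

The map $t\mapsto\iota t$ is given by $1+\qi$, so $\phi_0(\iota t)$ has
eigenvalues $\chi(\ell)b_\ell$. These are not those of $\phi_0$, because $g$ is
Steinberg at $q$ and so has no complex multiplication. Hence
$\phi_0(t)+\phi_0(\iota t)$ is not zero. We may take its values algebraic, scale
it, and reduce it modulo $P$. The result is a nonzero function
$\phi:\PP\to\overline\F_p$ with
\begin{gather}
\phi(\iota t)=\phi(t),\qquad \phi(1/t)=w\phi(t),\label{sym}\\
T_\ell\phi=b_\ell\phi\quad(\ell\equiv1\bmod4),\qquad
T_\ell^2\phi=b_\ell^2\phi\quad(\ell\equiv3\bmod4).\label{eig}
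\end{gather}

\paragraph{Old functions.}
The newform $f_0$ of level $32$ belongs to $y^2=x^3-x$. Its function $F_0$ can be
taken fixed by all of $\OO_q^\times$, and then gives the constant $1$ on $\PP$.
The translate of $F_0$ by $\mathrm{diag}(1,q)$ at $q$ gives
$\varepsilon(t)=\psi(\alpha_t)$, where $\alpha_t\in\Sigma_q$ is the element whose
image modulo $q$ is the line $t$. This translate is not proportional to $F_0$,
since the component at $q$ has infinite dimension. So $\varepsilon$ takes both
values $\pm1$, and $1,\varepsilon$ span a plane modulo $P$, which we call the old
plane. Conjugation by $1+\qi$ or $\qk$ multiplies $\psi(\alpha_t)$ by $\chi(q)=1$.
Thus the old plane satisfies \eqref{sym} with $w=1$, and $T_5$ acts on it by
$-2$.

The function $\phi$ is not in the old plane. Otherwise, since $f_0$ has
eigenvalue $0$ for $\ell\equiv3\pmod4$, \eqref{eig} would show that $\bar\rho$
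comes from $f_0$. This is impossible, because $\bar\rho$ is not finite at $q$.

\section{The three values of $q$}

For $q=73,89,113$ take $\iota=27,34,15$ and the primitive roots $r=5,3,3$. Put
$u_*=\phi(0)$, $u_n=\phi(r^n)$ and $m=(q-1)/8$. By \eqref{sym} we have
$u_{n+2m}=u_n$ and $u_{-n}=wu_n$. So $\phi$ is the vector $(u_*;u_0,\dots,u_m)$,
with $u_0=u_m=0$ if $w=-1$. Formula \eqref{hecke} becomes
\[
T_5\phi(t)=\phi(\kappa t)+\phi(t/\kappa)-\sum_{s^4=1}\phi\Big(\frac{st+2}{1-2st}\Big),
\qquad \kappa=\frac{1+2\iota}{1-2\iota}.
\]
For example, if $q=73$ and $t=5$, the six arguments have logarithms $4,-2$ and
$3,5,2,2$ modulo $18$. The coordinates of $T_5\phi$ are as follows.
{\small
\[
\begin{array}{r|l|l}
 & q=73 & q=89\\ \hline
{*} & 2u_*-4u_8 & 2u_*-4wu_6\\
0 & -2u_0+(1+w)(u_3-u_6) & -2u_0+(1+w)(u_2-u_1)\\
1 & (w-2)u_2-u_3+u_4-u_5 & -u_0+wu_1+(1-w)u_3-(1+w)u_7\\
2 & (w-2)u_1-u_4+u_5-u_6 & u_0-u_2+u_4-wu_9-(1+w)u_{10}\\
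3 & u_0-u_1-wu_7-u_9 & (1-w)u_1-2u_3+u_5-u_8\\
4 & u_1-u_2-wu_5-u_9 & u_2-u_5+u_6-wu_7-wu_9-u_{11}\\
5 & -u_1+u_2-wu_4-2u_5+u_8 & u_3-u_4-wu_8-wu_9\\
6 & -u_0-u_2-wu_7+u_9 & u_4-w(u_6+u_9+u_*)\\
7 & -w(u_3+u_6) & -(1+w)u_1-wu_4+u_9\\
8 & u_5-2wu_8-u_* & -u_3-wu_5+(1-w)u_{10}\\
9 & (1+w)(u_6-u_3-u_4) & u_7+u_{11}-w(u_2+u_4+u_5+u_6)\\
10 & & -(1+w)u_2+(1-w)u_8+wu_{10}-u_{11}\\
11 & & (1+w)(u_9-u_4-u_{10})
\end{array}
\]
\[
\begin{array}{r|l||r|l}
\multicolumn{4}{c}{q=113}\\ \hline
{*} & 2u_*-4u_{12} & 7 & (w-1)u_4+w(u_{10}-u_2-u_3-u_5)\\
0 & -2u_0+(1+w)(u_{11}-u_1) & 8 & -2u_8-u_{11}+w(u_3+u_9-u_1)\\
1 & u_{12}-u_0+w(u_{10}-u_6-u_8-u_{11}) & 9 & -2u_3-u_{14}+w(u_2+u_8-u_4)\\
2 & w(u_9-u_6-u_7-u_{10}) & 10 & -u_{11}+w(u_1+u_7-u_2-u_4-u_{13})\\
3 & u_{14}-2u_9+w(u_8-u_7-u_{13}) & 11 & u_0-u_8-u_{10}+w(u_6-u_1-u_{12})\\
4 & (w-1)u_7+w(u_{13}-u_5-u_9-u_{10}) & 12 & u_1-wu_{11}-u_{14}-u_*\\
5 & (w-1)u_6-w(u_4+u_7) & 13 & -u_6+w(u_4-u_3-u_{10})\\
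6 & (w-1)u_5-u_{13}+w(u_{11}-u_1-u_2) & 14 & (1+w)(u_3-u_9-u_{12})
\end{array}
\]
}%
By inspection, $T_5$ commutes with the following involution $S$, which changes
the sign of every coordinate not listed.
\[
\begin{array}{r|l|l|l}
q & \text{interchanges} & \text{fixes} & \text{multiplies by }-w\\ \hline
73 & u_1\leftrightarrow u_2,\ u_3\leftrightarrow u_6 & u_7 & \\
89 & u_4\leftrightarrow wu_9 & u_3,u_5,u_8 & u_1,u_{10}\\
113 & u_1\leftrightarrow wu_{11},\ u_2\leftrightarrow -u_{13},\
      u_3\leftrightarrow u_9,\ u_4\leftrightarrow u_7 & u_5,u_8 & u_6
\end{array}
\]
So the equation $T_5\phi=b_5\phi$ splits into two blocks, $S=1$ and $S=-1$. The
next table gives, in this order and up to sign, the odd parts of their
determinants. A dot marks a block whose solutions form a line in every odd
characteristic.
\[
\begin{array}{rr|c|ccc}
q & w & \text{sizes} & b_5=0 & b_5=2 & b_5=-2\\ \hline
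73 & 1 & 3,\ 8 & 1,\ 73 & 1,\ 3 & \bullet,\ \bullet\\
73 & -1 & 3,\ 6 & 3,\ \bullet & 1,\ 37 & 1,\ 89\\
89 & 1 & 4,\ 9 & 1,\ 3\cdot7^2 & 1,\ 3 & \bullet,\ \bullet\\
89 & -1 & 6,\ 5 & 3,\ 1 & 1,\ 1 & 1,\ 1\\
113 & 1 & 6,\ 10 & \bullet,\ 23 & 1,\ 3\cdot7 & \bullet,\ \bullet\\
113 & -1 & 7,\ 7 & 1,\ 3 & 43,\ 1 & 7,\ 7
\end{array}
\]
Each entry is found by a short chain of substitutions. Take for example $q=73$,
$w=1$, $S=-1$, so that $u_2=-u_1$, $u_6=-u_3$ and $u_7=0$. If $b_5=0$, rows
$*,8,0,9,1,3$ give in turn
\[
u_*=2u_8,\quad u_5=4u_8,\quad u_0=2u_3,\quad u_4=-2u_3,\quad
u_1=3u_3+4u_8,\quad u_9=-u_3-4u_8 .
\]
Rows $4$ and $5$ then read $7u_3+8u_8=4u_3+15u_8=0$, with determinant $73$. If
$b_5=-2$, rows $0,*,8,9$ give $u_3=0$, $u_*=u_8=u_5$ and $u_9=u_4$. Rows $4$ and
$1$ give $2u_1=u_5-u_4=3u_1$, and row $3$ then gives $u_0=u_9$. This leaves a
line.

If $w=1$ and $b_5=-2$, the solutions form a plane. It must be the old plane,
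which we have excluded. Since $p\ge11$, this already disposes of $q=89$. For the
other two values, the table leaves seven lines of solutions. They are spanned by
the vectors below, as one checks by substitution.
{\small
\[
\begin{array}{rrrr|l|r}
q & w & b_5 & p & (u_*;u_0,\dots,u_m) & b_3^2\\ \hline
73 & 1 & 0 & 73 & (-14;16,-4,4,8,-16,-28,-8,0,-7,20) & 26\\
73 & -1 & 2 & 37 & (-10;0,-2,2,1,-7,-10,-1,0,0,0) & 18\\
73 & -1 & -2 & 89 & (12;0,10,-10,5,8,-36,-5,0,12,0) & 37\\
113 & 1 & 0 & 23 & (20;-4,2,-2,5,4,0,-4,-4,0,-5,3,-2,10,-2,-16) & 5\\
113 & 1 & 0 & \text{any} & (0;0,1,1,0,0,-1,0,0,-1,0,0,1,0,-1,0) & 4\\
113 & -1 & 2 & 43 & (0;0,7,24,1,31,13,18,31,3,1,0,-7,0,-24,0) & 21\\
73 & -1 & 0 & \text{any} & (2;0,0,0,-1,-1,0,1,0,1,0) & 0
\end{array}
\]
}%
The last column is read off from a single coordinate of $T_3^2\phi=b_3^2\phi$. By
\eqref{hecke},
\begin{align*}
q=73:&\qquad b_3^2u_*=4(u_*+u_3-u_6-u_9),\\
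q=113:&\qquad b_3^2u_*=4(u_*+u_4-u_7-wu_{10}),\\
&\qquad b_3^2u_8=3u_8-u_1-u_5-wu_{11}+(1-w)(u_4+u_7).
\end{align*}
When $p=23$, the function $\phi$ could be a combination of the fourth and fifth
vectors. The formula for $b_3^2u_*$ still gives $b_3^2=5$ if the fourth one
occurs. Thus the first six vectors are incompatible with $b_3^2\in\{0,2,8\}$.

For the last vector we use $T_7$. Formula \eqref{hecke} gives
$T_7\phi(6)=T_7\phi(31)=4$, and
\[
T_7^2\phi(0)=4\big(T_7\phi(6)+T_7\phi(31)\big)=32=16\,\phi(0).
\]
So $b_7^2=16$, which is not congruent to $0$, $2$, $8$ or $18$ modulo any prime
$p\ge11$. This contradicts \eqref{traces}, and we have proved:

\begin{teo}
Let $q$ be $73$, $89$ or $113$, and let $p\ge11$ be prime. Then
$x^4+y^4=qz^p$ has no primitive solutions.
\end{teo}

\noindent
Remark: The range $p>13$ is Theorem 3.1 of [D]. There the bound $13$ is inherited
from the results of [E] on modular curves, which the local argument of
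Section~2 makes unnecessary.

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[C] Carayol, H., {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux
formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup., 19 (1986), 409--468

[CK] Chen, I., Koutsianas, A., {\it Darmon's Program: A survey},
arXiv:2507.15149

[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's Last Theorem}, in
Current Developments in Mathematics 1995, International Press, 1--154

[De] Demb\'el\'e, L., {\it Quaternionic Manin symbols, Brandt matrices, and
Hilbert modular forms}, Math. Comp., 76 (2007), 1039--1057

[D] Dieulefait, L., {\it Solving diophantine equations $x^4+y^4=qz^p$}, Acta
Arith., 117 (2005), 207--211; arXiv:math/0304430

[E] Ellenberg, J., {\it Galois representations attached to $\Q$-curves and the
generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math., 126 (2004), 763--787

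[ES] Ellenberg, J., Skinner, C., {\it On the modularity of $\Q$-curves}, Duke
Math. J., 109 (2001), 97--122

[JL] Jacquet, H., Langlands, R., {\it Automorphic forms on $\mathrm{GL}(2)$},
Lecture Notes in Math. 114, Springer (1970)

[LPS] Lubotzky, A., Phillips, R., Sarnak, P., {\it Ramanujan graphs},
Combinatorica, 8 (1988), 261--277

[M] Martin, K., {\it The basis problem revisited}, Trans. Amer. Math. Soc., 373
(2020), 4523--4559; arXiv:1804.04234

[Mi] Milne, J., {\it On the arithmetic of abelian varieties}, Invent. Math., 17
(1972), 177--190

[V] Voight, J., {\it Quaternion algebras}, Graduate Texts in Math. 288, Springer
(2021)

\endgroup

\end{document}
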